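\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Coalescence without the entropy condition]{\bf On the coalescence of interfaces in scalar viscous conservation laws \\ without the entropy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeros, or interfaces, of bounded solutions of scalar viscous conservation laws with an arbitrary locally Lipschitz continuous flux. We prove that exactly one interface is left after a finite time whenever the initial datum has limits of opposite signs at $\pm\infty$. This settles the case of anti-shock waves, which was left open by Lin, Pelinovsky and de Rijk, and removes the additional hypotheses from their theorem on shock waves. More generally, we give a necessary and sufficient condition, independent of the flux, for the solution to become strictly monotone on every compact subrange of a given range of values. The proof shrinks the window of a moving average of the solution to zero in finitely many steps. It yields an explicit bound on the coalescence time, which is exponential in the Lipschitz constant of the flux. We show that this dependence is optimal if time-dependent fluxes are admitted, and that the time grows at least linearly in the Lipschitz constant for the modular Burgers' equation.
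\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zeros, called \emph{interfaces}, of bounded solutions of
\begin{equation}\label{eq}
u_t = u_{xx} + f(t,u)_x, \qquad u(0,\cdot) = u_0 \in L^\infty(\R).
\end{equation}
Throughout, $f \colon [0,\infty) \times \R \to \R$ is continuous, and for each $M>0$ there is $L \geq 0$ such that
\begin{equation}\label{lip}
|f(t,u)-f(t,v)| \leq L|u-v|, \qquad t \geq 0, \quad u,v \in [-M,M].
\end{equation}
The case of main interest is a locally Lipschitz continuous flux $f=f(u)$, for instance the modular flux $f(u)=|u|$. Dependence on $t$ costs nothing in the proofs and will matter when we discuss optimality.

For $f=f(u)$, Lin, Pelinovsky and de Rijk~\cite{LPR} divided the initial data with nonzero limits $\phi_\pm$ at $\pm\infty$ into three classes. The division uses the Gel'fand-Oleinik entropy condition, which is the condition for a traveling wave to connect $\phi_-$ to $\phi_+$.
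\begin{itemize}
\item {\bf Class I:} $\phi_-\phi_+<0$ and the entropy condition holds (shock waves).
\item {\bf Class II:} $\phi_-\phi_+>0$.
\item {\bf Class III:} $\phi_-\phi_+<0$ and the entropy condition fails (anti-shock waves).
\end{itemize}
Building on the study of odd modular shocks in~\cite{PR}, they proved that data of class~I lead to a single interface in finite time~\cite[Theorem~3.1]{LPR}. That theorem requires that $u_0$ be $C^1$, that $u_0-\phi_\pm \in L^1(\R_\pm)$, and that $u_0$ take its values between $\phi_-$ and $\phi_+$. They also proved that all interfaces disappear for class~II~\cite[Theorem~3.5]{LPR}. Class~III was posed as an open problem. The partial result~\cite[Theorem~3.9]{LPR} treats the modular flux, under an unproved regularity assumption, for data lying between two nearby translates of an explicit profile.

The obstacle in class~III is that the solution may flatten out around its interfaces, even exponentially fast. There is then no traveling wave to compare with, as there is in~\cite{LPR} and in the stability theory of shocks~\cite{FS}. Without integrable tails, even the large-time behavior of shocks is more delicate~\cite{GS}.

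We answer the open problem affirmatively for every flux, and we do not need the limits $\phi_\pm$ to exist. Define the lower and upper means of $u_0$ at $\pm\infty$ by
\begin{equation}\label{means}
\underline{\phi}_\pm = \sup_{h>0}\, \liminf_{x\to\pm\infty} \frac1h\int_x^{x+h} u_0, \qquad
\overline{\phi}_\pm = \inf_{h>0}\, \limsup_{x\to\pm\infty} \frac1h\int_x^{x+h} u_0 .
\end{equation}
They equal $\phi_\pm$ when the limits exist, and they equal the average of the tail when the tail is periodic. Our main result, Theorem~\ref{t:main}, implies that
\begin{center}
\emph{if $\overline{\phi}_- < 0 < \underline{\phi}_+$ or $\overline{\phi}_+ < 0 < \underline{\phi}_-$, then after a finite time \\ the solution has exactly one interface, and this interface is simple.}
\end{center}
This contains all of classes I and III, as well as data with infinitely many interfaces. The theorem in fact characterizes, in terms of~\eqref{means}, the ranges of values on which the solution eventually becomes strictly monotone.

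If $|u_0| \leq M$ and $\pm u_0(x) \geq \delta>0$ for $\pm x>R$, then Theorem~\ref{t:bound} bounds the coalescence time by
\begin{equation}\label{T}
T = R^2 \left(\frac{2M}{\delta}\right)^{C} \exp\left(C\,\frac{LRM}{\delta}\right),
\end{equation}
where $C$ is an absolute constant. Proposition~\ref{p:lower} shows that the exponential dependence on $LR$ cannot be improved within the class~\eqref{lip}. For time-independent fluxes we only show that the time can be as large as a multiple of $LR^3$, and the optimal order in $LR$ remains open. Where it applies, the bound of~\cite{LPR} is typically much smaller than~\eqref{T}. We do not address the scaling laws near a collision conjectured in~\cite{LPR}.

Our starting point is that each moving average of $u$ solves a linear equation with bounded drift. Wide averages change sign once at $t=0$, and hence for all times. We show that this property passes to slightly narrower averages after a fixed delay, and we iterate until the width is zero. Lowering a shift parameter in this way is in the spirit of the sliding method~\cite{BN}. The other tools are classical: the Sturm theorem~\cite{ANG}, total positivity of one-dimensional diffusion kernels~\cite{KM}, and Kruzhkov's doubling of the space variable as developed by Andrews and Clutterbuck~\cite{AC}.

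Section~\ref{s:wp} collects the facts on well-posedness that we need; their proofs are deferred to Appendix~\ref{app}. The coalescence theorems are stated and proved in Section~\ref{s:coal}. Section~\ref{s:lower} gives the lower bounds on the coalescence time.

\section{Well-posedness and smooth approximation}\label{s:wp}

By a solution of~\eqref{eq} we mean a function that is bounded on bounded time intervals and satisfies
\begin{equation}\label{mild}
u(t,\cdot) = \re^{t\partial_x^2}u_0 + \int_0^t \partial_x \re^{(t-s)\partial_x^2} f(s,u(s,\cdot)) \de s .
\end{equation}
We call the solution \emph{regular} if $u_0$ and $f$ are smooth with bounded derivatives of all orders and $|f_u| \leq L$ everywhere. A regular solution is smooth, and all its derivatives are bounded on every strip $[0,t_1]\times\R$, see~\cite{LSU}.

\begin{lemma}\label{l:wp}
Let $|u_0| \leq M$ and let $L$ be as in~\eqref{lip}. Then~\eqref{eq} has a unique global solution $u$, and $|u| \leq M$. The functions $u$ and $u_x$ are continuous for $t>0$, the function $u_x(t,\cdot)$ is bounded for each $t>0$, and $u(t,\cdot) \to u_0$ in $L^2_{\rm loc}$ as $t \to 0$. For all $x<y$ we have
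\begin{equation}\label{mass}
\left|\int_x^y \big(u(t,z)-u_0(z)\big) \de z\right| \leq 2M\big(\sqrt{2t}+Lt\big).
\end{equation}
Moreover, $u$ is the locally uniform limit on $(0,\infty)\times\R$ of regular solutions $u_n$ with the same constant $L$, whose initial data are mollifications of $u_0$ with radius $1/n$.
\end{lemma}

\begin{lemma}\label{l:strong}
Suppose that $u_x \geq 0$ on an open set $\Omega \subset (0,\infty)\times\R$, and let $I$ be an interval with $\{t_0\}\times I \subset \Omega$. Then $u_x(t_0,\cdot)$ is either positive on $I$ or identically zero on $I$.
\end{lemma}

The class of equations~\eqref{eq} is invariant under $x \mapsto -x$, under $u \mapsto -u$, and under $u \mapsto u-c$. The rescaled function $u(\ell^2t,\ell x)$ solves an equation of the same form with $L$ replaced by $L\ell$.

A regular solution $u$ gives rise to two families of solutions of the linear equation
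\begin{equation}\label{lin}
v_t = v_{xx} + \beta(t,x) v_x, \qquad |\beta| \leq L,
\end{equation}
each with its own smooth drift $\beta$, whose derivatives are bounded on strips. The first consists of the \emph{moving averages}
\[
v_h(t,x) = \int_{-1/2}^{1/2} u(t,x+hs) \de s, \qquad h \geq 0 .
\]
Here $v_0=u$, and for $h>0$ we have $h\,\partial_x v_h = u(t,x+\frac h2)-u(t,x-\frac h2)$. Averaging~\eqref{eq} gives~\eqref{lin} with
\[
\beta_h(t,x) = \int_0^1 f_u\big(t,\,s\,u(t,x+\tfrac h2)+(1-s)\,u(t,x-\tfrac h2)\big) \de s .
\]
The second consists of the \emph{primitives} $U^c$, $c \in \R$, defined up to a constant by
\[
U^c_x = u-c, \qquad U^c_t = u_x + f(t,u)-f(t,c).
\]
They solve~\eqref{lin} with $\beta = \int_0^1 f_u(t,c+s(u-c)) \de s$.

\section{Coalescence of interfaces in finite time}\label{s:coal}

\subsection{Data with opposite signs at infinity}

We state the results for solutions that increase from left to right. The decreasing case follows by reflection.

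\begin{theorem}\label{t:main}
Let $u$ be the solution of~\eqref{eq} with $u_0 \in L^\infty(\R)$, and let $a<b$. The following are equivalent.
\begin{itemize}
\item[(i)] $\overline{\phi}_- \leq a$ and $b \leq \underline{\phi}_+$.
\item[(ii)] For every compact set $J \subset (a,b)$ there is $T>0$ such that, for all $t>T$ and $c \in J$, the function $u(t,\cdot)-c$ has exactly one zero, and $u_x>0$ at this zero.
\end{itemize}
In particular, if $\overline{\phi}_-<0<\underline{\phi}_+$, then $u(t,\cdot)$ has exactly one interface for all large $t$.
\end{theorem}

Theorem~\ref{t:main} will be deduced in \S\ref{s:tails} from the following quantitative statement.

\begin{theorem}\label{t:bound}
Let $R>0$ and $0<\delta \leq M$, and let $L$ be as in~\eqref{lip}. Assume that
\begin{equation}\label{hyp}
|u_0| \leq M, \qquad u_0(x) \leq -\delta \ \text{ for } x<-R, \qquad u_0(x) \geq \delta \ \text{ for } x>R.
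\end{equation}
Let $T$ be given by~\eqref{T} with a sufficiently large absolute constant $C$. Then, for all $t>T$ and $|c|<\delta/2$, the function $u(t,\cdot)-c$ has exactly one zero, and $u_x>0$ at this zero.
\end{theorem}

We call a continuous function $g \colon \R \to \R$ \emph{ordered} if there are no points $x_1<x_2$ with $g(x_1)>0>g(x_2)$. This property is preserved under pointwise convergence to a continuous limit. If $g$ is ordered and $y \in \R$, then
\begin{equation}\label{alt}
g \geq 0 \ \text{ on } [y,\infty) \qquad \text{or} \qquad g \leq 0 \ \text{ on } (-\infty,y].
\end{equation}

The proof of Theorem~\ref{t:bound} runs as follows. We first show that there is a length $\ell$, independent of time, such that $v_\ell$ is ordered and $u$ is monotone at distances larger than $\ell$ in a range of values around zero. The interfaces thus stay within a window of bounded length. Although $u$ may be extremely small in that window, it is flanked on each side by a half-line on which it is at least comparable to its extreme value of the corresponding sign in the window. This gives estimates in which the unknown amplitudes cancel. They show that if $v_h$ is ordered, then $v_{h'}$ becomes ordered after a fixed time whenever $h'$ is close to $h$, uniformly down to $h'=0$.

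We begin with three properties of~\eqref{lin}. Fix $\tau>0$ and a smooth drift $\beta$ on $[0,\tau]\times\R$ with bounded derivatives and $|\beta|\le L$. The bounded solution with initial value $g$ is given at time $\tau$ by
\[
Pg(x) = \int_\R K(x,z)g(z) \de z,
\]
where $K$ is continuous and positive and $P1=1$, see~\cite{FR}. Put
\[
E(s) = \frac{1}{\sqrt{4\pi\tau}} \int_s^\infty \re^{-r^2/4\tau} \de r .
\]

\begin{lemma}\label{l:lin}
The operator $P$ has the following properties.
\begin{itemize}
\item[(a)] If $g$ is bounded and continuous and $Pg$ is not ordered, then there are $x,y \in \R$ with
\begin{equation}\label{cut}
\int_{-\infty}^y K(x,z)g(z) \de z > 0 > \int_y^\infty K(x,z)g(z) \de z .
\end{equation}
In particular, by~\eqref{alt}, $Pg$ is ordered whenever $g$ is.
\item[(b)] For $x,d \in \R$, the integrals of $K(x,\cdot)$ over $[x+d,\infty)$ and over $(-\infty,x-d]$ both lie between $E(d+L\tau)$ and $E(d-L\tau)$.
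\item[(c)] If $\varphi$ is bounded and Lipschitz continuous, then
\[
\|P\varphi'\|_\infty \leq \big(\tau^{-1/4}+4L\tau^{1/4}\big) \|\varphi\|_\infty^{1/2}\|\varphi'\|_\infty^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use the inequality of Karlin and McGregor~\cite{KM},
\begin{equation}\label{tp}
K(x_1,z_1)K(x_2,z_2) \geq K(x_1,z_2)K(x_2,z_1), \qquad x_1<x_2, \quad z_1<z_2 .
\end{equation}
To see it, let $w_1,w_2$ solve~\eqref{lin} with nonnegative data concentrated near $z_1$ and $z_2$, respectively. The function $w_1(t,x_1)w_2(t,x_2)-w_1(t,x_2)w_2(t,x_1)$ solves a linear parabolic equation in the half-plane $x_1<x_2$, vanishes on its boundary, and is nonnegative at $t=0$. Hence it stays nonnegative, and~\eqref{tp} follows in the limit.

If $Pg$ is not ordered, there are $x<x_2$ with $Pg(x)=0>Pg(x_2)$. By~\eqref{tp}, the positive function $r(z)=K(x_2,z)/K(x,z)$ is nondecreasing. Fubini's theorem gives
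\[
0>Pg(x_2) = \int_0^\infty \int_{\{r>s\}} K(x,z)g(z) \de z \de s,
\]
so the inner integral is negative for some $s$. Since $Pg(x)=0$, the set $\{r>s\}$ is neither empty nor $\R$. It is therefore a half-line $(y,\infty)$, and~\eqref{cut} follows.

(b) The solutions of $w_t=w_{xx} \pm Lw_x$ whose initial value is the indicator function of $[y,\infty)$ are increasing in $x$. Hence they are a supersolution and a subsolution of~\eqref{lin}. At time $\tau$ they equal $E(y-x \mp L\tau)$. This proves the first claim, and the second follows by reflection.

(c) By mollification we may assume that $\varphi$ is smooth with bounded derivatives. Let $w(t)=\re^{t\partial_x^2}\varphi'$ and $B=\|\varphi\|_\infty^{1/2}\|\varphi'\|_\infty^{1/2}$. The heat kernel gives
\[
\|w(t)\|_\infty \leq \min\{\|\varphi'\|_\infty,\,t^{-1/2}\|\varphi\|_\infty\} \leq Bt^{-1/4}
\]
and
\[
\|w_x(t)\|_\infty \leq \min\{t^{-1/2}\|\varphi'\|_\infty,\,t^{-1}\|\varphi\|_\infty\} \leq Bt^{-3/4}.
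\]
If $v$ solves~\eqref{lin} with $v(0)=\varphi'$, then $v-w$ solves~\eqref{lin} with the source $\beta w_x$ and zero initial value. The maximum principle yields $\|v(\tau)-w(\tau)\|_\infty \leq L\int_0^\tau Bt^{-3/4} \de t = 4LB\tau^{1/4}$.
\end{proof}

In the next two lemmas $u$ is a regular solution satisfying~\eqref{hyp}, and
\begin{equation}\label{const}
\ell = \frac{16RM}{\delta}, \qquad \theta = \frac{\delta}{2M}, \qquad N = 1+L\ell+\log\frac1\theta .
\end{equation}
We write $\hat u = \max\{-\delta/2,\min\{u,\delta/2\}\}$ for the truncation of $u$.

\begin{lemma}\label{l:conf}
The following hold for every $t \geq 0$.
\begin{itemize}
\item[(a)] If $h \geq \ell$ and $|c| \leq 3\delta/4$, then $v_h(t,\cdot)-c$ is ordered.
\item[(b)] If $z \geq y+\ell$, then $\hat u(t,z) \geq \hat u(t,y)$.
\item[(c)] The function $u(t,\cdot)$ has at least one zero.
\end{itemize}
\end{lemma}

\begin{proof}
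(a) By Lemma~\ref{l:lin}(a) it suffices to consider $t=0$. If $x-h/2 \geq -R$, then
\[
v_h(0,x) \geq \delta - \frac{2R(M+\delta)}{h} \geq \frac{3\delta}{4}.
\]
Likewise, $v_h(0,x) \leq -3\delta/4$ if $x+h/2 \leq R$. Suppose that $x_1<x_2$ and $v_h(0,x_1)>c>v_h(0,x_2)$. Then $x_1+h/2>R$ and $x_2-h/2<-R$. For $x \in [x_1,x_2]$ we obtain
\[
h\,\partial_xv_h(0,x) = u_0(x+\tfrac h2)-u_0(x-\tfrac h2) \geq 2\delta>0,
\]
which contradicts $v_h(0,x_1)>v_h(0,x_2)$.

(b) and (c) Let $|c|<\delta/2$. The function $U^c(0,\cdot)$ is strictly decreasing on $(-\infty,-R]$ and strictly increasing on $[R,\infty)$, and it tends to $+\infty$ at both ends. Its minimum $m_0$ and its maximum $m_1$ over $[-R,R]$ satisfy $m_1-m_0 \leq 3RM$. Since $U^c_t$ is bounded on strips, $U^c(t,x) \to +\infty$ as $|x|\to\infty$, uniformly for bounded $t$. Thus $U^c(t,\cdot)$ attains its minimum, which for $c=0$ proves (c). The maximum principle gives $U^c \geq m_0$.

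Suppose that (b) fails. Then $u(t,y)>c>u(t,z)$ for some $|c|<\delta/2$, where $h=z-y \geq \ell$. At the midpoint $x_0$ of $[y,z]$ we have $\partial_xv_h(t,x_0)<0$, so $v_h(t,\cdot)-v_h(t,x_0)$ is not ordered. By (a), $|v_h(t,x_0)|>3\delta/4$. Therefore
\[
|U^c(t,z)-U^c(t,y)| = h\,|v_h(t,x_0)-c| > \frac{\ell\delta}{4} = 4RM,
\]
and $m_2 := \max\{U^c(t,y),U^c(t,z)\} > m_0+4RM > m_1$. Since $U^c_x(t,y)>0>U^c_x(t,z)$, the maximum of $U^c(t,\cdot)$ over $[y,z]$ is larger than $m_2$. Choose $m$ strictly between $m_2$ and this maximum. Then $U^c(t,\cdot)-m$ changes sign at least four times, whereas $U^c(0,\cdot)-m$ has exactly two zeros.

The Sturm theorem~\cite{ANG} states that, on a compact interval at whose endpoints a solution of~\eqref{lin} never vanishes, its number of zeros is nonincreasing in time. Applied to $U^c-m$ on a large interval, it gives a contradiction.
\end{proof}

The next lemma is the core of the argument. We make no attempt to optimize the numerical constants.

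\begin{lemma}\label{l:step}
Let $\varepsilon = \re^{-1240N}$, and let $h,h' \in [0,\ell]$ satisfy $|h-h'| \leq \varepsilon\ell$. If $v_h(t_0,\cdot)$ is ordered, then $v_{h'}(t,\cdot)$ is ordered for all $t \geq t_0+\ell^2$.
\end{lemma}

\begin{proof}
After rescaling we have $\ell=1$ and $L \leq N$. By Lemma~\ref{l:conf}(c) we may translate $x$ so that $u(t_0,0)=0$. Let $\tau=1/N$, so that $\tau \leq 1$ and $L\tau \leq 1$. Let $P$ and $K$ be the solution operator and the kernel of~\eqref{lin} with drift $\beta_{h'}$ on $[t_0,t_0+\tau]$. Put $g=v_{h'}(t_0,\cdot)$ and $\tilde g=v_h(t_0,\cdot)$. By Lemma~\ref{l:lin}(a) it suffices to show that $Pg$ is ordered. We assume that it is not, and take $x,y$ as in~\eqref{cut}.

\medskip\noindent
\emph{Step 1: the window and its flanks.} Define
\[
\alpha_\pm = \max_{|z| \leq 3}\big(\pm u(t_0,z)\big) \in [0,M], \qquad \alpha=\max\{\alpha_-,\alpha_+\}.
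\]
Lemma~\ref{l:conf}(b) gives $\pm u(t_0,z) \geq 0$ for $\pm z \geq 1$. It also gives $\pm u(t_0,z) \geq \min\{\alpha_\pm,\delta/2\} \geq \theta\alpha_\pm$ for $\pm z \geq 4$. Since $h,h' \leq 1$, it follows that
\[
\pm g(z) \geq 0 \ \text{ for } \pm z \geq 2, \qquad \pm g(z) \geq \theta\alpha_\pm \ \text{ for } \pm z \geq 5,
\]
and that $g$ and $\tilde g$ take values in $[-\alpha_-,\alpha_+]$ on $[-2,2]$. In particular,~\eqref{cut} forces $y \in (-2,2)$. Let $k_-$, $k_0$ and $k_+$ be the integrals of $K(x,\cdot)$ over $(-\infty,-5]$, $[-2,2]$ and $[5,\infty)$. Then~\eqref{cut} implies
\begin{align}
\theta\alpha_-k_- &< \int_{-2}^y K(x,z)g(z) \de z \leq \alpha_+k_0, \label{left}\\
\theta\alpha_+k_+ &< -\int_y^2 K(x,z)g(z) \de z \leq \alpha_-k_0. \label{right}
\end{align}
Thus $\alpha_\pm>0$. On multiplying~\eqref{left} and~\eqref{right}, the amplitudes cancel:
\begin{equation}\label{prod}
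\theta^2k_-k_+<k_0^2 .
\end{equation}

\noindent
\emph{Step 2: the point $x$ is close to the window.} For $s \geq 0$ we have
\[
\tfrac14\,\re^{-N(s+1)^2/4} \leq E(s) \leq \tfrac12\,\re^{-Ns^2/4},
\]
where the lower bound comes from integrating over $[s,s+1]$. Suppose that $d=|x| \geq 28$. By Lemma~\ref{l:lin}(b), one of $k_\pm$ is at least $1/2$, the other is at least $E(d+6)$, and $k_0 \leq E(d-3)$. Since $\theta \geq \re^{-N}$ and $N \geq 1$, we find
\[
\frac{\theta^2k_-k_+}{k_0^2} \geq \frac12\exp\left(-2N+\frac N4\big(d^2-26d-31\big)\right) \geq \frac12\,\re^{17N/4}>1,
\]
which contradicts~\eqref{prod}. Hence $|x|<28$, and Lemma~\ref{l:lin}(b) gives $k_\pm \geq E(34) \geq \re^{-308N}$. With $\kappa=\re^{-309N}$ we obtain $\theta k_\pm \geq \kappa$. As $k_0 \leq 1$, the inequalities~\eqref{left} and~\eqref{right} now show that $\alpha_\pm \geq \kappa\alpha$. Consequently,
\begin{equation}\label{flank}
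\theta\alpha_\pm k_\pm \geq \kappa^2\alpha .
\end{equation}

\noindent
\emph{Step 3: comparison of the two averages.} Since $\tilde g$ is ordered, it satisfies~\eqref{alt}. Suppose first that $\tilde g \geq 0$ on $[y,\infty)$. Let $\varphi$ be the primitive of $(\tilde g-g)\mathbf 1_{[y,2]}$ that vanishes at $y$. From~\eqref{right} and~\eqref{flank} we get
\[
\kappa^2\alpha < \int_y^2 K(x,z)\big(\tilde g(z)-g(z)\big) \de z = P\varphi'(x).
\]
Clearly $\|\varphi'\|_\infty \leq 2\alpha$. For $z \in [y,2]$ we have
\[
\varphi(z) = \int_{-1/2}^{1/2}\left(\int_{z+h's}^{z+hs} u(t_0,r) \de r-\int_{y+h's}^{y+hs} u(t_0,r) \de r\right) \de s,
\]
so that $\|\varphi\|_\infty \leq \alpha\varepsilon/2$. Lemma~\ref{l:lin}(c) yields
\[
\kappa^2\alpha < \big(N^{1/4}+4N^{3/4}\big)\alpha\sqrt\varepsilon \leq \re^{2N}\re^{-620N}\alpha = \kappa^2\alpha,
\]
a contradiction. If instead $\tilde g \leq 0$ on $(-\infty,y]$, we use~\eqref{left} and the primitive of $(g-\tilde g)\mathbf 1_{[-2,y]}$ in the same way.
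\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
First let $u$ be regular. By Lemma~\ref{l:conf}(a), $v_\ell(0,\cdot)$ is ordered. We apply Lemma~\ref{l:step} $n=\lceil 1/\varepsilon\rceil$ times, with the widths $h_j=(1-j/n)\ell$. It follows that $u(t,\cdot)=v_0(t,\cdot)$ is ordered for
\begin{equation}\label{T0}
t \geq 2\ell^2\re^{1240N}.
\end{equation}

Now let $u$ be arbitrary, let $u_n$ be the approximations of Lemma~\ref{l:wp}, and let $|c| \leq \delta/2$. For large $n$, the function $u_n-c$ is a regular solution that satisfies~\eqref{hyp} with $(M,\delta,R)$ replaced by $(3M/2,\delta/2,2R)$. For these parameters, the right-hand side of~\eqref{T0} is at most the time $T$ in~\eqref{T}, provided that $C$ is large enough. Letting $n\to\infty$, we see that $u(t,\cdot)-c$ is ordered for all $t>T$ and $|c| \leq \delta/2$. In other words, the truncation $\hat u(t,\cdot)$ is nondecreasing.

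By~\eqref{mass} and~\eqref{hyp}, $u(t,\cdot)$ takes values above $\delta/2$ and below $-\delta/2$. So for $t>T$ the set $\{x : |u(t,x)|<\delta/2\}$ is a bounded interval, across which $u(t,\cdot)$ rises monotonically from $-\delta/2$ to $\delta/2$. Lemma~\ref{l:strong}, with $\Omega=\{t>T,\ |u|<\delta/2\}$, shows that $u_x>0$ on this interval.
\end{proof}

\subsection{Data with oscillating tails}\label{s:tails}

To deduce Theorem~\ref{t:main}, we turn bounds on the means~\eqref{means} into pointwise bounds at a later time. We use a localized form of the two-point maximum principle of~\cite{AC}.

\begin{lemma}\label{l:tail}
Let $|u_0| \leq M$, $|c| \leq M$, $m \geq 0$ and $R \in \R$. Assume that
\begin{equation}\label{tailhyp}
\int_x^y (u_0-c) \geq -m \qquad \text{whenever } R \leq x<y .
\end{equation}
Then $\liminf_{x\to+\infty}u(t,x) \geq c-m/\sqrt{4\pi t}$ for all $t>0$. If~\eqref{tailhyp} holds for all $x<y$, then $u(t,x) \geq c-m/\sqrt{4\pi t}$ for all $t>0$ and $x \in \R$.
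\end{lemma}

\begin{proof}
We claim that for $t>0$ and $x<y$,
\begin{equation}\label{twopoint}
Z(t,x,y) := -\int_x^y \big(u(t,z)-c\big) \de z - m\erf\left(\frac{y-x}{4\sqrt t}\right) - 2M\re^{R-x+(1+L)t} \leq 0 .
\end{equation}
Mollified data satisfy~\eqref{tailhyp} with $R+1/n$ in place of $R$, so we may assume that $u$ is regular. Let
\[
\mathcal L = \partial_t-(\partial_x-\partial_y)^2-\beta\,(\partial_x+\partial_y), \qquad \beta=\int_0^1 f_u\big(t,su(t,x)+(1-s)u(t,y)\big) \de s .
\]
The first term of $Z$ equals $U^c(t,x)-U^c(t,y)$, and $\mathcal L$ annihilates it. The operator also annihilates the second term, and $\mathcal L\,\re^{-x+(1+L)t} \geq 0$. Hence $\mathcal LZ \leq 0$.

We have $Z \leq 0$ for $x=y$. By~\eqref{tailhyp} and the inequality $(R-x)_+ \leq \re^{R-x}$, the upper limit of $Z$ at every point with $t=0$ is nonpositive as well. Moreover, $Z \leq 2M(y-x)$. The function $q=\re^{(2L+5)t}(1+x^2+y^2)$ satisfies $\mathcal Lq>0$. If $Z-\eta q$ were positive somewhere in $\{0<t \leq t_1,\ x<y\}$ for some $\eta>0$, it would attain a positive maximum there. At that point $\mathcal L(Z-\eta q) \geq 0$, which is impossible. Letting $\eta \to 0$ proves~\eqref{twopoint}.

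Now put $y=x+h$ in~\eqref{twopoint}, divide by $h$, and use $\erf(s) \leq 2s/\sqrt\pi$. The first assertion follows on letting $x\to+\infty$ and then $h \to 0$, since $u_x(t,\cdot)$ is bounded. The second follows on letting $R\to-\infty$ and then $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (i), and let $M=\|u_0\|_\infty$. Choose $a',b',c$ with $a<a'<\min J$ and $\max J<b'<c<b$. Since $c<\underline{\phi}_+$, there are $h>0$ and $R \in \R$ such that $\int_x^{x+h}(u_0-c) \geq 0$ for $x \geq R$. Splitting $[x,y]$ into intervals of length $h$ and a remainder, we obtain~\eqref{tailhyp} with $m=2Mh$. By Lemma~\ref{l:tail}, $\liminf_{x\to+\infty}u(t_1,x)>b'$ for all large $t_1$. Symmetrically, $\limsup_{x\to-\infty}u(t_1,x)<a'$ for all large $t_1$. Fix such a time $t_1$. The functions $u(t_1,\cdot)-c'$, $c' \in J$, satisfy~\eqref{hyp} with constants independent of $c'$. Theorem~\ref{t:bound}, applied from time $t_1$, gives (ii).

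Conversely, assume (ii), and let $c \in (a,b)$. There is a time $t$ at which $u(t,x)>c$ for all large $x$. By~\eqref{mass},
\[
\liminf_{x\to+\infty}\frac1h\int_x^{x+h}u_0 \geq c-\frac{2M(\sqrt{2t}+Lt)}{h}
\]
for all $h>0$. Hence $\underline{\phi}_+ \geq c$, and in the same way $\overline{\phi}_- \leq c$. Since $c \in (a,b)$ is arbitrary, (i) follows.
\end{proof}

\subsection{Data with the same sign at infinity}

For completeness, we record what Lemma~\ref{l:tail} gives for class~II and its analogue with oscillating tails. For data with limits, extinction is due to~\cite{LPR}, and sharp decay estimates independent of the flux go back to Carlen and Loss~\cite{CL}.

\begin{proposition}\label{p:same}
Let $0<c<\min\{\underline{\phi}_-,\underline{\phi}_+\}$. Then $m=\sup_{x<y}\int_x^y(c-u_0)$ is finite, and $u(t,\cdot)>0$ for all $t>m^2/(4\pi c^2)$.
\end{proposition}

\begin{proof}
As in the proof of Theorem~\ref{t:main}, the integrals of $c-u_0$ over subintervals of $(-\infty,-R]$ and of $[R,\infty)$ are bounded above if $R$ is large. Thus $m<\infty$, and the second assertion of Lemma~\ref{l:tail} applies.
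\end{proof}

\begin{remark}
Suppose that $u_0$ has limits $\phi_\pm$. By Theorem~\ref{t:main}, Proposition~\ref{p:same} and the symmetries of~\eqref{eq}, every value strictly between $\phi_-$ and $\phi_+$ is eventually attained exactly once, and every value outside the closed interval between them is eventually not attained. The two remaining values must be excluded. Indeed, let $f=0$, $u_0(x)=-1$ for $x<0$, and $u_0(x)=\sin(x)/(1+x)$ for $x>0$. Then $\phi_+=0$ and $u(t,x)=\re^{-t}\sin(x)/(1+x)+\mathcal O(x^{-2})$ as $x\to+\infty$. So there are infinitely many interfaces at every time.
\end{remark}

\section{Lower bounds on the coalescence time}\label{s:lower}

The extinction time in Proposition~\ref{p:same} does not depend on the flux. We show that no such bound exists for data with opposite signs at infinity. Consider
\begin{equation}\label{step}
u_0(x)=\sgn(x)\sgn(|x|-R),
\end{equation}
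which satisfies~\eqref{hyp} with $M=\delta=1$. For this datum,~\eqref{T} reads $T=2^CR^2\re^{CLR}$.

\begin{proposition}\label{p:lower}
Let $u_0$ be given by~\eqref{step}, and let $L>0$.
\begin{itemize}
\item[(a)] If $f(u)=-L|u|$, then $u(t,\cdot)$ has at least three zeros for $0<t \leq LR^3/(64\pi^2)$.
\item[(b)] If $LR$ exceeds an absolute constant, then there are $\lambda,\mu>0$ such that, for $f(t,u)=-L\big(|u|-\lambda\re^{-\mu t}\big)_+$, the solution $u(t,\cdot)$ has at least three zeros for $0<t \leq R^2\re^{LR/40}$.
\end{itemize}
\end{proposition}

After the reflection $x\mapsto-x$, part (a) describes an anti-shock wave of the modular Burgers' equation.

\begin{proof}
By scaling we may take $R=1$. In both cases $f(t,u)=A(t)F(u/A(t))$, where $A(t)=\lambda\re^{-\mu t}$ and $F$ is even and has Lipschitz constant $L$. By uniqueness, $u(t,\cdot)$ is odd. By~\eqref{mass}, it takes positive values at arbitrarily large $x$. It therefore suffices to show that it is negative somewhere on $(0,\infty)$.

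Suppose that we have found $a,\mu>0$, $s_1 \in (0,1/4]$, and $C^1$, piecewise $C^2$ functions $\psi$ on $[0,\infty)$ and $\chi$ on $[0,s_1]$ with the following properties. The function $\psi$ increases to infinity, $0<\chi \leq \psi(1/2)$ on $(0,s_1)$, and
\begin{gather}
\psi(0)=\chi(0)=\chi(s_1)=0, \qquad \psi'(0)=\chi'(0), \notag\\
\psi''+F(\psi)'-a\psi'+\mu\psi \leq 0 \leq \chi''+F(\chi)'+a\chi'+\mu\chi . \label{odes}
\end{gather}
Define $\Psi(s)=\psi(s)$ for $s \geq 0$, $\Psi(s)=-\chi(-s)$ for $-s_1 \leq s \leq 0$, and $\Psi(s)=0$ for $s \leq -s_1$. The jump of $\Psi'$ at $-s_1$ is nonpositive. Hence, by~\eqref{odes},
\[
\bar u(t,x)=A(t)\Psi\big(x-\tfrac12+at\big), \qquad \lambda=1/\psi(\tfrac12),
\]
is a weak supersolution of~\eqref{eq}. We have $\bar u(0,\cdot) \geq u_0$ on $(0,\infty)$. For $t \leq 1/(4a)$ we also have $\bar u(t,0)=0=u(t,0)$, and $\bar u(t,X) \geq 1 \geq u(t,X)$ if $X$ is large. Testing the inequality for $u-\bar u$ with $w=(u-\bar u)_+$ on $(0,X)$ gives
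\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|w\|_2^2+\|w_x\|_2^2 \leq L\|w\|_2\|w_x\|_2 .
\]
By Gr\"onwall's inequality, $u \leq \bar u$. So $u(t,\cdot)$ is negative somewhere on $(0,\infty)$ for $0<t \leq 1/(4a)$. It remains to construct $\psi$ and $\chi$.

(a) Here $F(w)=-L|w|$. Take $a=16\pi^2/L$, $\mu=(L+a)^2/4$, $s_1=1/4$, and
\[
\psi(s)=s\,\re^{(L+a)s/2}, \qquad \chi(s)=\frac{\sin(4\pi s)}{4\pi}\,\re^{(L-a)s/2}.
\]
Both inequalities in~\eqref{odes} hold with equality, $\chi \leq \psi$, and $1/(4a)=L/(64\pi^2)$.

(b) Here $F(w)=-L(|w|-1)_+$, and $L$ is large. Take $\mu=3L^2/16$ and $s_0=\pi/(3\sqrt\mu)$, and define
\[
\psi(s)=\tfrac{2}{\sqrt3}\sin(\sqrt\mu\,s) \ \text{ for } s \leq s_0, \qquad \psi(s)=\re^{L(s-s_0)/4} \ \text{ for } s \geq s_0 .
\]
This function is $C^1$ and increasing, and it solves $\psi''+F(\psi)'+\mu\psi=0$. It thus satisfies~\eqref{odes} for every $a>0$. Put
\[
\eta=\re^{-L/32}, \qquad q_-=\frac{L(1+\eta)}{4}, \qquad q_+=\frac{3L}{4(1+\eta)}, \qquad a=L-q_--q_+ .
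\]
Then $q_-q_+=\mu$, $0<a \leq L\eta/2$, and $L/4 \leq q_+-q_- \leq L/2$.

We construct $\chi$ in three pieces. On $[0,s_0]$ let $\chi=\psi$, which satisfies~\eqref{odes} because $\psi'>0$. Next, let
\[
\chi(s_0+r)=(1+\gamma)\re^{q_-r}-\gamma\,\re^{q_+r}, \qquad \gamma=\frac{L\eta}{4(q_+-q_-)} \in [\eta/2,\eta].
\]
This is a $C^1$ continuation, and it solves $\chi''-(L-a)\chi'+\mu\chi=0$. The expression on the right has a single critical point, a maximum, and it vanishes at some $r \leq \frac4L\log\frac3\eta$. It therefore returns to the value $1$ with negative slope at a point $s_2 \leq \frac18+\mathcal O(1/L)$. From $s_2$ on, continue $\chi$ as the $C^1$ solution of $\chi''+a\chi'+\mu\chi=0$. This solution decreases to its first zero $s_1 \leq s_2+\pi(\mu-a^2/4)^{-1/2}$. On the last two pieces,~\eqref{odes} holds with equality.

For large $L$ we have $s_1 \leq 1/4$ and
\[
\chi \leq 2\re^{q_-/4} \leq 2\re^{5L/64} \leq \re^{L/8-Ls_0/4}=\psi(\tfrac12),
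\]
since $Ls_0$ is a constant. Finally, $1/(4a) \geq \re^{L/32}/(2L) \geq \re^{L/40}$.
\end{proof}

\appendix

\section{Proofs of the results on well-posedness}\label{app}

\begin{proof}[Proof of Lemma~\ref{l:wp}]
Uniqueness follows from~\eqref{lip}, the bound $\|\partial_x\re^{t\partial_x^2}g\|_\infty \leq t^{-1/2}\|g\|_\infty$, and the singular Gr\"onwall inequality.

For existence, subtract $f(t,0)$ from $f$, which does not change~\eqref{mild}. Replace $f(t,u)$ by $f(t,\pm M)$ for $\pm u>M$, and extend it by $f(0,u)$ for $t<0$. Mollifying in both variables gives fluxes $f_n$ with $|f_n| \leq LM$ and $|\partial_uf_n| \leq L$, which converge to $f$ locally uniformly. Let $u_n$ be the regular solution with flux $f_n$ and mollified initial datum. The maximum principle gives $|u_n| \leq M$.

By~\eqref{mild} and the standard heat kernel estimates, the $u_n$ are uniformly H\"older continuous on each strip $[t_1,t_2]\times\R$ with $t_1>0$. Hence $f_n(t,u_n)$ is H\"older continuous in $x$ on such strips, uniformly in $t$ and $n$. Restarting~\eqref{mild} at a positive time then shows that the $\partial_xu_n$ are uniformly bounded and H\"older continuous on such strips. A subsequence of $u_n$ therefore converges locally uniformly, together with its $x$-derivatives. By dominated convergence the limit solves~\eqref{mild}, and by uniqueness the whole sequence converges.

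The integral term in~\eqref{mild} is $\mathcal O(\sqrt t)$ in $L^\infty$, which gives the convergence as $t\to0$. It is also the $x$-derivative of a function bounded by $LMt$. If $U_0$ is a primitive of $u_0$, then $\|\re^{t\partial_x^2}U_0-U_0\|_\infty \leq M\sqrt{2t}$. These two bounds give~\eqref{mass}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:strong}]
By~\eqref{lip} we can write $f(t,u)_x=b\,u_x$ with a measurable function $b$ satisfying $|b| \leq L$. Thus $u_t-u_{xx}$ is locally bounded for $t>0$, and so $u_{xx} \in L^2_{\rm loc}$. It follows that $w=u_x$ is a continuous weak solution of $w_t=(w_x+bw)_x$, and $w \geq 0$ in $\Omega$. By the parabolic Harnack inequality~\cite{AS}, if such a solution vanishes at $(t_0,x_0) \in \Omega$, then it vanishes on $(t_0-r^2,t_0]\times(x_0-r,x_0+r)$ for some $r>0$. The zero set of $w(t_0,\cdot)$ is therefore both open and closed in $I$.
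\end{proof}

\end{document}
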